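# Adiabatic Spin-Orbit Alignment of Inspiralling Gravitational Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The static tide of a binary companion can align a black hole (BH) that carries a superradiant cloud with the orbit. The known mechanism relies on horizon absorption, and keeps pace with the gravitational-wave inspiral only for couplings $\alpha\lesssim0.2$. We show that absorption is not needed. We follow a $|211\rangle$ cloud, including its self-gravity, through the separation at which the tide overtakes the Lense–Thirring coupling, for orbits that carry most of the angular momentum. Apart from one critical configuration, we prove that the secular energy has a unique nondegenerate maximum at fixed angular momentum, and that a slow inspiral carries the system along it. The BH hands its tilt to the cloud. Without absorption, its obliquity goes from $\beta_0$ to $|\cos\beta_f|=\min[1,(1+S_{\rm c}/S)|\cos\beta_0|]$, where $S_{\rm c}$ and $S$ are the initial cloud and BH spins. With absorption, the alignment is at least as complete as at the endpoint of the dissipative evolution, even if there is no time to reach that endpoint. The timescale to compare with the merger time is the Lense–Thirring one, which relaxes the condition for alignment by a factor of order $10^3$ at $\alpha=0.2$. At leading order, the condition remains satisfied up to $\alpha\simeq0.4$.

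## 1 Introduction

A rotating black hole (BH) of mass $M$ can transfer part of its spin to a cloud of ultralight bosons of mass $\mu$ [2, 3]. For small $\alpha\equiv\mu M$ the cloud has a hydrogenic spectrum [4], and the system is known as a gravitational atom. A binary companion drives resonant transitions between its levels [5, 6] and eventually ionizes it [7]. Away from resonances, the tide mixes the superradiant state with decaying ones [8].

Tomaselli and Rafikov [1] recently studied the orbit-averaged tide, treating the BH spin, the cloud and the orbit as independent vectors. At fixed separation they found two regimes. On wide orbits the cloud is *locked* to the BH spin, while on tight orbits it is *unlocked* and points along the orbital axis. In both, horizon absorption changes the obliquity until the spin is (anti-)aligned or the cloud is exhausted. This is faster than the gravitational-wave (GW) inspiral for $\alpha\lesssim0.2$.

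That analysis does not cover the transition between the regimes, where it finds alignment to be most competitive. Its authors leave the transition open, and remark that the ordering of the levels suggests a conversion to the state with no angular momentum along the orbital axis. They also omit the cloud's self-gravity, which can exceed the hyperfine splitting [9, 10].

In this paper we solve the transition for a $|211\rangle$ cloud, at finite obliquity and with self-gravity and absorption included. The locked state is the *maximum* of the secular energy at fixed angular momentum along the orbital axis. A concavity identity shows that this maximum stays unique and nondegenerate as the tide grows, so a slow inspiral follows it. A strong tide penalizes cloud spin along the orbital axis, and the BH takes up that angular momentum by turning towards the axis. The endpoint is therefore a tilted cloud around an aligned, or partly aligned, BH. It differs from the unlocked state of Ref. [1], and reaching it requires no dissipation.

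The mechanism has classical relatives. A secular resonance between spin precession and nodal precession exchanges tilt between a star and its disc or planet, in the presence of an inclined companion [11]. There the intermediate body is a rigid ring, whereas a cloud can also change the magnitude of its spin and be absorbed. Its internal dynamics has the form of a spin-1 condensate with linear and quadratic Zeeman terms [12]. Adiabatic following of stable equilibria is also a standard idea [13], and we prove the version that we need.

**Outline.** Sec. 2 gives the evolution equations. In Sec. 3 we construct the maximum-energy branch, and in Sec. 4 we prove that the system follows it and find the final state. Sec. 5 compares timescales, and Sec. 6 concludes.

**Notation and conventions.** We set $G=\hbar=c=1$. The letter $C$ denotes constants that may change from line to line.

## 2 Evolution equations

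In this section we recall the model of Ref. [1] (Sec. 2.1), add self-gravity (Sec. 2.2), and collect the equations and their exact consequences (Sec. 2.3).

### 2.1 Setup

The BH has spin $\mathbf S=S\hat S$. The cloud has mass $XM$ and consists of $N=XM/\mu$ bosons in the $(n,\ell)=(2,1)$ triplet. Its wavefunction $\psi\in\mathbb C^3$ satisfies $\psi^\dagger\psi=N$, and its spin is $\mathbf S_{\rm c}=\psi^\dagger\mathbf L\psi$, where $\mathbf L$ are the spin-1 matrices. We define $\rho\equiv N/S$.

The companion has mass $M_*=q(1+X)M$. Its orbit has semi-major axis $a$, eccentricity $e$ and angular momentum $L_*\hat n$, and the obliquity is given by $\cos\beta=\hat S\cdot\hat n$. Until Sec. 4.4 we take $L_*\gg S+N$, so that $\hat n$ is fixed. Geodetic precession is then a rigid rotation about $\hat n$ and can be removed. States quantized along $\hat n$ are written $|m'\rangle$.

Within the triplet, the Lense–Thirring coupling and the orbit-averaged quadrupolar tide give the Hamiltonian $\kappa\,\mathbf S\cdot\mathbf L-\eta(\hat n\cdot\mathbf L)^2$, with [1]

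$$
\kappa=\frac{\alpha^6}{12M^3},\qquad \epsilon\equiv\kappa S=\frac1{T_{\rm LT}},\qquad \eta=\frac{9M_*M}{\alpha^3a^3(1-e^2)^{3/2}} . \tag{2.1}
$$

The inspiral makes $\eta$ grow. The locked regime is $\eta\ll\epsilon$, and the unlocked one is $\eta\gg\epsilon$.

Absorption is described by an operator $\hat\Gamma$, equal to $\Gamma_m(M,S)$ on the eigenstate $\hat S\cdot\mathbf L=m$. We use only the following properties, which the standard rates [4] have. The $\Gamma_m$ are smooth and coincide at $S=0$. The rates $\Gamma_0$ and $\Gamma_{-1}$ are negative, while $\Gamma_1$ has the sign of $S-S_{\rm th}(M)$, where

$$
S_{\rm th}(M)=\frac{4\alpha M^2}{1+4\alpha^2},\qquad \alpha<\tfrac12, \tag{2.2}
$$

is the superradiant threshold, an increasing function of $M$. We write $T_{\rm abs}=1/|\Gamma_0|$. On the threshold, $T_{\rm abs}\simeq4T_{\rm LT}/\alpha^3$.

### 2.2 Self-gravity

Let $u=\psi/\sqrt N$ and $\mathbf f=\mathbf S_{\rm c}/N$. In Cartesian components, the angular density of the cloud is $(1+3Q_{ij}\hat r_i\hat r_j)/4\pi$, where $Q_{ij}={\rm Re}(u_i^*u_j)-\delta_{ij}/3$ and ${\rm tr}\,Q^2=2/3-f^2/2$.

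The monopole part of the Newtonian self-energy depends only on $N$. The quadrupole part is $-(\mu^2N^2/2r_{\rm c})(6/25)F^2\,{\rm tr}\,Q^2$, where $r_{\rm c}=M/\alpha^2$ and $F^2=45/512$ is the hydrogenic $2p$ Slater integral. Up to a function of $N$, the self-energy is thus $\frac12g|\mathbf S_{\rm c}|^2$, with

$$
g=\frac{27}{2560}\frac{\mu^2}{r_{\rm c}},\qquad \nu\equiv gN,\qquad \frac\nu\epsilon=\frac{81}{640}\frac{\rho}{\alpha^2}. \tag{2.3}
$$

For $\alpha=0.1$ and $X=0.01$ this gives $\nu\simeq3\epsilon$, so we make no assumption on $\nu/\epsilon$. The proofs below need only $g\ge0$.

### 2.3 Master equations

The evolution is governed by

$$
i\dot\psi=\big[(\kappa\mathbf S+g\mathbf S_{\rm c})\cdot\mathbf L-\eta(\hat n\cdot\mathbf L)^2+i\hat\Gamma\big]\psi,\qquad
\dot{\mathbf S}=\kappa\,\mathbf S_{\rm c}\times\mathbf S-\psi^\dagger\{\hat\Gamma,\mathbf L\}\psi, \tag{2.4}
$$

with $M+\mu N=M_{\rm tot}$ constant. For $g=0$ these are the master equations of Ref. [1] with a fixed orbital plane.

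The internal torques cancel and the tidal torque is orthogonal to $\hat n$. Hence

$$
K\equiv(\mathbf S+\mathbf S_{\rm c})\cdot\hat n=(S_0+N_0)\cos\beta_0 \tag{2.5}
$$

is conserved for any $\eta(t)$. The second equality defines $\beta_0$, the obliquity in the locked limit.

If $p_m$ is the fraction of bosons with $\hat S\cdot\mathbf L=m$, then

$$
\dot N=2N\sum_m\Gamma_mp_m,\qquad \dot S=-2N\sum_m m\,\Gamma_mp_m . \tag{2.6}
$$

On the threshold these give $\dot M\ge0$ and $\dot S\le0$. A BH that starts on or below the threshold, as we assume, therefore stays there:

$$
S\le S_{\rm th}(M)\le S_{\max}\equiv S_{\rm th}(M_{\rm tot}). \tag{2.7}
$$

In this notation, the endpoint of the locked dissipative evolution (Sec. 3.5 of Ref. [1]) is

$$
|\cos\beta_{\rm diss}|=\min\big(1,|K|/S_{\max}\big). \tag{2.8}
$$

It is attained only if the binary stays locked for several dissipative alignment times.

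## 3 The maximum-energy branch

We now freeze $N$, $S$ and $\eta>0$, and maximize the energy at fixed $K$. We reduce the problem to two variables in Sec. 3.1, solve it in Sec. 3.2, and study its limits in Sec. 3.3.

### 3.1 Reduced energy

For $\hat\Gamma=0$, Eqs. (2.4) are Hamiltonian on the space $S^2\times\mathbb{CP}^2$ of the pairs $(\hat S,u)$. Up to a constant, the Hamiltonian is $E=N\mathcal E$, with

$$
\mathcal E=\epsilon\,\hat S\cdot\mathbf f+\tfrac12\nu f^2+\eta P,\qquad P\equiv1-\langle(\hat n\cdot\mathbf L)^2\rangle=|\langle0'|u\rangle|^2 . \tag{3.1}
$$

Let $x=\cos\beta$ and $s=\sin\beta$. Let $y$ and $\sigma\ge0$ be the components of $\mathbf f$ along and orthogonal to $\hat n$. Fixing $K$ means

$$
x+\rho y=k\equiv K/S .
$$

We assume $|k|<1+\rho$, which excludes only systems that are already fully (anti-)aligned.

For $f\neq0$, choose a frame whose third axis is along $\mathbf f$ and whose 1–3 plane contains $\hat n$. In it, $\langle L_+\rangle=0$ reads $u_+^*u_0+u_0^*u_-=0$. Since $|u_+|>|u_-|$, this forces $u_0=0$. Define $w_1+iw_2=-2u_+^*u_-$ and $|w|^2=w_1^2+w_2^2$. Then $f^2=1-|w|^2$ and $\langle L_1^2\rangle=(1-w_1)/2$, which gives $P=(1+w_1)\sigma^2/2f^2$.

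Let $\phi$ be the azimuth of $\hat S$ relative to $\mathbf f$ about $\hat n$. We obtain

$$
\mathcal E=\epsilon(xy+s\sigma\cos\phi)+\frac\nu2(1-|w|^2)+\frac\eta2(1+w_1)\Big(1-\frac{y^2}{1-|w|^2}\Big), \tag{3.2}
$$

where $\sigma^2=1-y^2-|w|^2$. Wherever $s\sigma>0$, the variables $\xi=(y,w_1,\phi,w_2)$ are smooth coordinates on the states of given $K$, modulo rotations about $\hat n$.

At fixed $y$ and $|w|$, Eq. (3.2) is largest for $\phi=0$ and $w_1=|w|$. Setting $\phi=w_2=0$ and $w_1=w$, it remains to maximize

$$
\mathcal E(y,w)=\epsilon F+\frac\nu2(1-w^2)+\eta P,\qquad F=xy+s\sigma,\qquad P=\frac{1+w}2-\frac{y^2}{2(1-w)} . \tag{3.3}
$$

The domain is the convex set $\mathcal D=\{y^2+w^2\le1,\ |k-\rho y|\le1\}$. We call $(y,w)=(0,1)$ the *pole*, and assign it $P=1$. It represents $u=|0'\rangle$, the state of highest energy among those with $f=0$.

### 3.2 Uniqueness and nondegeneracy

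The function (3.3) is strictly concave. To see this, let primes denote derivatives along any straight line in the interior of $\mathcal D$, so that $x'=-\rho y'$. Differentiating $s^2=1-x^2$ and $\sigma^2=1-y^2-w^2$ twice gives

$$
ss''=-x'^2-s'^2,\qquad \sigma\sigma''=-y'^2-w'^2-\sigma'^2 .
$$

Substituting into $F''=2x'y'+s''\sigma+2s'\sigma'+s\sigma''$, we find

$$
F''=-\Big(2\rho+\frac{\sigma}{s}\rho^2\Big)y'^2-\frac s\sigma\,(y'^2+w'^2)-\frac{(\sigma s'-s\sigma')^2}{s\sigma}<0 . \tag{3.4}
$$

The self-gravity term has second derivative $-\nu w'^2\le0$, and

$$
P''=-\frac1{1-w}\Big(y'+\frac{yw'}{1-w}\Big)^2\le0 . \tag{3.5}
$$

The Hessian of (3.3) is therefore negative definite throughout the interior.

A maximum exists because the space of states is compact. We next check the three parts of the boundary of $\mathcal D$.

1. On the circle $\sigma=0$ we have $P=0$, except at the pole. The rigid state $x=y=k/(1+\rho)$, $w=0$ maximizes the first two terms of (3.1) and has $P>0$, so its energy is higher.
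2. Where $s=0$ and $\sigma>0$, a displacement $h$ into $\mathcal D$ gains an energy of order $\sqrt h$ through $s\sigma$, and loses only $\mathcal O(h)$.
3. The pole belongs to $\mathcal D$ only if $|k|\le1$. For $|k|<1$ it has $s>0$, and lowering $w$ by $h$ again gains an energy of order $\sqrt h$.

So the maximum is interior, and hence unique, unless $|k|=1$ and it lies at the pole. We call an interior maximum *regular*.

A regular maximum is nondegenerate in all four coordinates $\xi$. Indeed, (3.2) is even in $\phi$ and in $w_2$, so its Hessian is block diagonal. The $(y,w_1)$ block is negative definite by (3.4)–(3.5), and

$$
\partial_\phi^2\mathcal E=-\epsilon s\sigma<0,\qquad \frac{\partial\mathcal E}{\partial(w_2^2)}\le-\frac{\epsilon s}{2\sigma}<0 .
$$

By the implicit function theorem, the maximum depends smoothly on the parameters. We call this family of states the *branch*. Physically, they precess steadily about $\hat n$.

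### 3.3 Locked and unlocked limits

The stationarity conditions of (3.3) are

$$
x\Big(1+\frac{\rho\sigma}s\Big)=y\Big(\rho+\frac s\sigma+\frac{\eta}{\epsilon(1-w)}\Big),\qquad
w\Big(\nu+\frac{\epsilon s}\sigma\Big)=\frac\eta2\Big(1-\frac{y^2}{(1-w)^2}\Big). \tag{3.6}
$$

The first shows that $x$ and $y$ both have the sign of $k$, so $F>0$. Since $w\ge0$ at the maximum, the second gives $|y|\le1-w$.

The vectors $\hat S$, $\mathbf f$ and $\hat n$ are coplanar, so the formula for $P$ also applies with $\hat S$ in place of $\hat n$. The populations in (2.6) are then

$$
p_0=\frac{(x\sigma-sy)^2}{2(1-w)},\qquad p_{\pm1}=\frac{1-p_0\pm F}2 . \tag{3.7}
$$

**Weak tide.** As $\eta\to0$, the branch tends to the rigid state. Expanding (3.6) gives

$$
p_0\simeq\frac12\Big[\frac{\eta\sin\beta\cos\beta}{(1+\rho)\epsilon}\Big]^2,\qquad p_{-1}\simeq\Big[\frac{\eta\sin^2\beta}{4(\epsilon+\nu)}\Big]^2 . \tag{3.8}
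$$

For $\nu=0$ these are the populations found in Sec. 3.2 of Ref. [1], so the branch continues the locked state. Self-gravity suppresses $p_{-1}$ and leaves $p_0$ unchanged.

**Strong tide.** The first of Eqs. (3.6) implies $s|y|\le(1+\rho)\epsilon/\eta$. Define $d=\min(1,|k|)-|x|$, which is non-negative because $|k|=|x|+\rho|y|$. We have both $d\le1-|x|\le s^2$ and $d\le\rho|y|$, so that $d^{3/2}\le\rho s|y|$. It follows that

$$
0\le\min(1,|k|)-|\cos\beta|\le\Big[\rho(1+\rho)\frac\epsilon\eta\Big]^{2/3}. \tag{3.9}
$$

This holds for every $\eta$ and does not involve self-gravity. For $|k|>1$ we also have $\rho|y|\ge|k|-1$, and hence

$$
\sin\beta\le\frac{\rho(1+\rho)}{|k|-1}\,\frac\epsilon\eta . \tag{3.10}
$$

To find the state of the cloud, set $y_\infty=\max[0,(|k|-1)/\rho]$. The trial state $u=\sqrt{y_\infty}\,|{\pm1'}\rangle+\sqrt{1-y_\infty}\,|0'\rangle$, with $|x|=\min(1,|k|)$ and signs following $k$, satisfies the constraint. Its energy is at least $\eta(1-y_\infty)$. On the branch, $\mathcal E\le\epsilon+\nu/2+\eta P$ and $1-P\ge|y|\ge y_\infty$. Comparing, we get

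$$
0\le(1-y_\infty)-P\le\frac{\epsilon+\nu/2}{\eta}. \tag{3.11}
$$

## 4 Adiabatic alignment

We now restore absorption and the inspiral. Sec. 4.1 studies the slow motion along the branch, and Sec. 4.2 proves that solutions of (2.4) follow it. We give the final state in Sec. 4.3 and add orbital backreaction in Sec. 4.4.

### 4.1 Reduced system of equations

Inserting (3.6)–(3.7) into (2.6) gives two closed equations for $N$ and $S$, valid at any tidal strength. We call them the *reduced system*. We now show that a solution starting in the locked regime stays regular for all finite times, with one possible exception.

First, $N$ decays at most exponentially. So does $S$, because $p_1\ge p_{-1}$ gives $\dot S\ge-2N|\Gamma_1-\Gamma_{-1}|\ge-CS$.

Second, the condition $|k|<1+\rho$ is preserved. We have $\dot S+\dot N\ge-C(1-p_1)$, and

$$
1-p_1\le1-F\le2(1-|x|)+2(1-|y|).
$$

The last step follows from $1-F=\frac12|\hat S-\mathbf f|^2+\frac12(1-f^2)$ and $\frac12|\hat S-\mathbf f|^2\le|\hat S\mp\hat n|^2+|\mathbf f\mp\hat n|^2$. Thus $S+N-|K|=S(1-|x|)+N(1-|y|)$ decays at most exponentially.

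It remains to consider the pole. Take $k$ near $1$, the case $k\simeq-1$ being identical, and define

$$
\eta_{\rm c}=\max_{0\le\lambda\le1}\frac{2\big(\nu+\epsilon\lambda+2\epsilon\sqrt{\rho\lambda}\big)}{1+\lambda^2}. \tag{4.1}
$$

On the branch, write $w=1-h$ and $y=\lambda h$, with $0\le\lambda\le1$. Using $\sigma^2\le2h$ and $s^2\le2(\rho\lambda h+|k-1|)$ in (3.3) gives

$$
\mathcal E-\eta\le h\Big[\nu+\epsilon\lambda+2\epsilon\sqrt{\rho\lambda}-\frac\eta2(1+\lambda^2)\Big]+2\epsilon\sqrt{h|k-1|}. \tag{4.2}
$$

At $k=1$, this is an equality to first order in $h$ along any ray from the pole. For $\eta<\eta_{\rm c}$ the pole is therefore not the maximum, and crossing $k=1$ is harmless.

For $\eta>\eta_{\rm c}$, the square bracket is at most $-(\eta-\eta_{\rm c})/2$. The trial state gives $\mathcal E-\eta\ge-\eta|k-1|/\rho$, so $h\le C|k-1|$. Then

$$
|\dot S|\le C\langle(\hat S\cdot\mathbf L)^2\rangle\le C(1-P+s^2)\le C|S-K| ,
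$$

and $S-K$ cannot reach zero in a finite time.

Regularity can thus fail only if $|K|=S$ at the very instant when $\eta=\eta_{\rm c}$. We exclude this *critical case*. By (2.7) it never occurs if $|K|>S_{\max}$, which is the whole alignment region of (2.8). Without absorption, it concerns only the obliquities with $(1+\rho)|\cos\beta_0|=1$.

### 4.2 Adiabatic tracking

Consider an inspiral of duration $T$, in which $a$ and $e$ are smooth functions of $t/T$. We take the limit

$$
\delta\equiv T_{{\rm LT},0}/T\to0
$$

at fixed $\Gamma_mT$. The ratio $T/T_{\rm abs}$ is thus arbitrary but fixed.

Choose a noncritical solution of the reduced system, and a solution of (2.4) with the same $K$, $N_0$ and $S_0$ that starts at a distance $d_0$ from the branch. We claim that, for small $\delta+d_0$, *the two remain within $C(\delta+d_0)$ of each other for $0\le t\le T$, modulo rotations about $\hat n$.* The constant depends on the chosen reduced solution, but not on $\delta$ or $d_0$.

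To prove this, measure time in units of $T_{{\rm LT},0}$. Near the branch $s>0$, so rotations about $\hat n$ act freely and the quotient at fixed $K$ is symplectic. Since the full flow commutes with these rotations and conserves $K$, it takes the form

$$
\dot\xi=\mathcal J\,\nabla_\xi E+\delta\,v,\qquad \dot N,\ \dot S=\mathcal O(\delta). \tag{4.3}
$$

Here $\mathcal J$ is an invertible antisymmetric matrix, and $v$ collects the absorption terms. All coefficients are smooth in a fixed tube around the reduced solution.

Let $\xi_*(N,S,\delta t)$ be the maximum and $\zeta=\xi-\xi_*$. Let $\Delta=E(\xi_*)-E(\xi)$ be the energy deficit. With $\mathcal J$ and the Hessian $E''$ now evaluated at $\xi_*$, we have

$$
\dot\zeta=\mathcal JE''\zeta+\delta\,b+\mathcal O(|\zeta|^2+\delta|\zeta|),\qquad
\dot\Delta=-\delta\,b\cdot E''\zeta+\mathcal O(\delta|\zeta|^2). \tag{4.4}
$$

The vector $b=v(\xi_*)-d\xi_*/d(\delta t)$ is evaluated with the reduced equations, and depends only on slow variables. The second equation uses the fact that the Hamiltonian part of (4.3) conserves $E$ exactly.

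The term of $\dot\Delta$ that is linear in $\zeta$ is a total derivative up to higher orders. Indeed, $b\cdot\mathcal J^{-1}b=0$ by antisymmetry, so

$$
\frac d{dt}\big(b\cdot\mathcal J^{-1}\zeta\big)=b\cdot E''\zeta+\mathcal O(|\zeta|^2+\delta|\zeta|).
$$

Now define

$$
W=\Delta+\delta\,b\cdot\mathcal J^{-1}\zeta+C_1\delta^2 .
$$

By Sec. 3.2, $E''$ is negative definite. For large enough $C_1$, the function $W$ is therefore bounded above and below by positive multiples of $|\zeta|^2+\delta^2$. It obeys

$$
\dot W=\mathcal O(\delta|\zeta|^2+\delta^2|\zeta|)\le C\delta\,W .
$$

Grönwall's inequality gives $|\zeta|\le C(\delta+d_0)$ for $t\le1/\delta$, as long as the solution stays in the tube.

In the slow time $\delta t$, the variables $N$ and $S$ then obey the reduced system up to $\mathcal O(|\zeta|)$. A second use of Grönwall's inequality bounds their error by $C(\delta+d_0)$. For small $\delta+d_0$ these bounds keep the solution strictly inside the tube, which completes the proof.

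### 4.3 Final state: spin-orbit (anti-)alignment or partial alignment

Combining Sec. 4.2 with (3.9) gives our main result. Throughout a noncritical inspiral that starts in the locked state,

$$
\boxed{\ \Big|\,|\cos\beta|-\min\Big(1,\frac{|K|}{S}\Big)\Big|\le\Big[\rho(1+\rho)\frac{\epsilon}{\eta}\Big]^{2/3}+C(\delta+d_0)\ } \tag{4.5}
$$

and $\cos\beta$ has the sign of $K$, up to the same adiabatic error. The first term on the right scales as $a^2$. Final values below refer to taking $\delta,d_0\to0$ first and then $\eta\gg\epsilon,\nu$.

Without absorption, $S$ and $\rho$ are constant, and (2.5) gives

$$
|\cos\beta_f|=\min\big[1,(1+\rho)|\cos\beta_0|\big]. \tag{4.6}
$$

With absorption, $S$ evolves, but the bound (2.7) gives

$$
|\cos\beta_f|\ \ge\ |\cos\beta_{\rm diss}| . \tag{4.7}
$$

Unlocking thus produces at least the alignment predicted by Ref. [1], whether or not absorption has had time to act. There are two outcomes.

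**Spin (anti-)alignment.** If $|K|>S$, the BH tilt vanishes at least as fast as $a^3$, by (3.10). The cloud keeps the excess angular momentum $|K|-S$ along the orbital axis. By (3.11), a fraction $1-(|k|-1)/\rho$ of it is in $|0'\rangle$, and the rest is in $|{\pm1'}\rangle$.

**Partial alignment.** If $|K|<S$, the whole cloud is converted to $|0'\rangle$, as anticipated in Ref. [1]. The BH is left at $\cos\beta_f=K/S$.

Neither outcome is the unlocked state of Ref. [1], which has $P\simeq0$ and a tilted BH. A binary may form in that state, but a slow inspiral from the locked regime does not lead to it within any fixed number of absorption times.

For isotropic initial spins, (4.6) puts a fraction $\rho/(1+\rho)$ of the BHs at $\cos\beta=\pm1$, and leaves the rest uniform in $\cos\beta$. To first order in $X$, the fraction given by (2.8) is smaller by a factor $(1-4\alpha^2)/(1+4\alpha^2)^2$, which equals $0.62$ at $\alpha=0.2$.

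### 4.4 Orbital backreaction

The result is stable under a small backreaction $\mathcal B=(S+N)/L_*$. At finite $L_*$, the conservative flow preserves [1]

$$
K=(\mathbf S+\mathbf S_{\rm c})\cdot\hat n+\frac{|\mathbf S+\mathbf S_{\rm c}|^2}{2L_*} ,
$$

and the brackets $\{n_i,n_j\}=\varepsilon_{ijk}n_k/L_*$ change $\mathcal J$ by $\mathcal O(\mathcal B)$.

The geodetic coupling is $\gamma L_*\hat n\cdot(\mathbf S+\mathbf S_{\rm c})$, with $\gamma=(2+3q/2)/[a^3(1-e^2)^{3/2}]$. It equals $\gamma L_*K-\frac\gamma2|\mathbf S+\mathbf S_{\rm c}|^2$, so at fixed $K$ it only shifts $\kappa$ and $g$ by $-\gamma$. Leading-order radiation reaction reduces $L_*$ without changing $\hat n$, which makes $K$ a slow variable with total variation $\mathcal O(\mathcal B)$.

The equations therefore keep the form (4.3). A nondegenerate maximum persists under small smooth perturbations, so the proof of Sec. 4.2 applies unchanged. Eq. (4.5) acquires an error $\mathcal O(\mathcal B+\gamma/\kappa)$, uniformly in $\delta$. For $q=1$ and $\alpha=0.2$, the values at $\eta=\epsilon$ are $\mathcal B\simeq0.04(1+\rho)$ and $\gamma/\kappa\simeq2\times10^{-3}$.

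## 5 Timescale competition: unlocking vs gravitational-wave inspiral

Sec. 4 does not give the constant in (4.5). Here we quantify how slow the inspiral must be for a light cloud, $\rho\ll1$, for which the gap at the transition is narrow. The formulae of this section are leading-order asymptotics.

### 5.1 Finite inspiral rate

Consider small tilts on the threshold. Let $\mathcal S$ and $\mathcal S_{\rm c}$ be the components of the two spins transverse to $\hat n$, written as complex numbers. With $\tilde\epsilon=\epsilon+i/T_{\rm abs}$, Eqs. (2.4) linearize to

$$
\dot{\mathcal S}=-i\tilde\epsilon(\mathcal S_{\rm c}-\rho\mathcal S),\qquad \dot{\mathcal S}_{\rm c}=i\tilde\epsilon(\mathcal S_{\rm c}-\rho\mathcal S)-i\eta\,\mathcal S_{\rm c}. \tag{5.1}
$$

Self-gravity drops out. Modes proportional to $e^{i\omega t}$ satisfy

$$
\omega^2-\big[(1+\rho)\tilde\epsilon-\eta\big]\omega-\rho\tilde\epsilon\eta=0 . \tag{5.2}
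$$

At small $\eta$, the slow root has ${\rm Im}\,\omega=\rho\eta^2/[(1+\rho)^3\epsilon^2T_{\rm abs}]$. At large $\eta$, one root is $\rho\tilde\epsilon$, with ${\rm Im}\,\omega=\rho/T_{\rm abs}$. These are the locked and unlocked alignment rates of Ref. [1].

They belong, however, to different modes. Without absorption the two roots always have opposite signs. The locked root is negative and continues to $\epsilon-\eta$, which is a tilt of the cloud alone.

For $\rho\ll1$, the modes have an avoided crossing at $\eta\simeq\epsilon$, with gap $2\epsilon\sqrt\rho$. We neglect absorption during the crossing. A circular inspiral has $\dot\eta/\eta=3/(4T_{\rm merger})$, and the Landau–Zener formula [14] gives

$$
\frac{\beta_f}{\beta_0}=e^{-\pi\rho\epsilon^2/\dot\eta}=e^{-T_{\rm merger}/T_{\rm ad}},\qquad T_{\rm ad}\equiv\frac{3T_{\rm LT}}{4\pi\rho}, \tag{5.3}
$$

where $T_{\rm merger}$ is evaluated at the crossing.

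This can be extended to tilts $\beta^2\sim\rho$, which cover the region of full alignment. The state $|{-1'}\rangle$ is then off resonance. Self-gravity and the other nonlinear frequency shifts are $\mathcal O(\rho\epsilon)$ at fixed $\alpha$, much smaller than the gap. The BH tilt is an oscillator with $n_b=S(1-\cos\beta)$ quanta. It is coupled with strength $\epsilon/\sqrt S$ to $N$ two-level systems $\{|1'\rangle,|0'\rangle\}$, whose splitting is swept at the rate $\dot\eta$.

This is the driven Tavis–Cummings model, solved in Ref. [15]. Its final distribution is that of a sequential process, in which each two-level system in turn absorbs one quantum with probability $1-e^{-\Lambda n_b/S}$. Here $n_b$ is the current number of quanta, and

$$
\Lambda=\frac{2\pi\epsilon^2}{\dot\eta}=\frac{8\pi}3\frac{T_{\rm merger}}{T_{\rm LT}} .
$$

For large $N$ the process is deterministic, with $dn_b/dj=-(1-e^{-\Lambda n_b/S})$ at step $j$. Integrating over $0\le j\le N$ gives

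$$
1-\cos\beta_f=\frac1\Lambda\ln\Big[1+e^{-\rho\Lambda}\big(e^{\Lambda(1-\cos\beta_0)}-1\big)\Big]. \tag{5.4}
$$

For $\Lambda\beta_0^2\ll1$ this reduces to (5.3). For $\Lambda\to\infty$ it gives $\max(0,1-\cos\beta_0-\rho)$, in agreement with (4.6) at small tilt. It also covers the critical obliquity $1-\cos\beta_0=\rho$, where the residual tilt is only $1-\cos\beta_f\simeq\ln2/\Lambda$.

### 5.2 Range of couplings

For $e=0$ and $X\ll1$, the crossing takes place at

$$
a_{\rm u}=3M\,[q(1+4\alpha^2)]^{1/3}\alpha^{-10/3}.
$$

The orbital frequency there exceeds $\epsilon$ by a factor $[(1+q)(1+4\alpha^2)/3q]^{1/2}\alpha^{-2}$, so the orbit average is valid. With $T_{\rm merger}=5a^4/[256q(1+q)M^3]$ [16], we find

$$
\frac{T_{\rm ad}}{T_{\rm merger}}=\frac{64}{45\pi}\frac{(1+q)\,\alpha^{19/3}}{\rho\,[q(1+4\alpha^2)]^{1/3}}\simeq1.7\times10^{-5}\,\frac{1+q}{\rho\,q^{1/3}}\Big(\frac\alpha{0.2}\Big)^{19/3}. \tag{5.5}
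$$

The most favorable ratio for dissipative alignment (Sec. 6 of Ref. [1]) is

$$
\frac{T_{\rm align}}{T_{\rm merger}}\simeq0.035\,\frac{(1+q)(1+\rho)^2}{\rho\,q^{1/3}}\Big(\frac\alpha{0.2}\Big)^{10/3}. \tag{5.6}
$$

For $\rho\ll1$, Eq. (5.5) is smaller by $3\alpha^3/16\pi$, or about $5\times10^{-4}$ at $\alpha=0.2$. The comparison is meant up to factors of order unity. Table 1 evaluates both ratios for the fiducial parameters of Ref. [1].

| $\alpha$ | $\rho$ | $a_{\rm u}/r_{\rm c}$ | $T_{\rm align}/T_{\rm merger}$ | $T_{\rm ad}/T_{\rm merger}$ |
|---|---|---|---|---|
| 0.2 | 0.073 | 27 | 1.1 | $4\times10^{-4}$ |
| 0.3 | 0.038 | 17 | 7.7 | $1\times10^{-2}$ |
| 0.4 | 0.026 | 12 | 29 | $9\times10^{-2}$ |

**Table 1.** Eqs. (5.6) and (5.5) for $q=1$ and $X=0.01$.

Dissipative alignment is marginal at $\alpha=0.2$ and too slow above it, while the crossing remains adiabatic in all three cases. The last two rows are only indicative, because relativistic corrections grow with $\alpha$ and the companion approaches the cloud.

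## 6 Conclusions

We have followed a $|211\rangle$ gravitational atom from the locked regime into the unlocked one. Outside a single critical case, it tracks the unique maximum of its secular energy, and the BH obliquity obeys (4.5). The resulting alignment needs no absorption and is at least as complete as the dissipative endpoint of Ref. [1]. It requires only that Lense–Thirring precession be fast compared with the inspiral.

The tracking result is asymptotic in $T_{\rm LT}/T$ at fixed $T/T_{\rm abs}$. When absorption is much faster than the inspiral, the locked analysis of Ref. [1] applies before the transition is reached. We have not treated strong orbital backreaction, which is typical of small mass ratios, and we have performed no numerical integrations.

Like Ref. [1], we kept one multiplet and the averaged quadrupole, and left out resonances and ionization. The cloud must therefore survive the hyperfine resonances [6], unless the binary forms inside them. We included self-gravity only within the triplet. Depletion by GW emission and by self-gravitational scattering [17] will limit the value of $\rho$ at the transition, especially at larger $\alpha$.

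The size of the effect is set by that value: without absorption, a fraction $\rho/(1+\rho)$ of an isotropic population ends up (anti-)aligned. A search for this excess in the spin tilts of merging BHs would thus measure the angular momentum that the clouds held when they unlocked.
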